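# 5d SCFTs of arbitrary rank from M-theory at isolated toric singularities: gauge-theory phases and asymptotic enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every rank $r$, all gauge-theory phases of the five-dimensional superconformal field theories (SCFTs) engineered by M-theory at isolated toric Calabi-Yau threefold singularities. They form an explicit family of linear quivers, together with a single rank-three theory that has no type IIA vertical reduction. Only one singularity has two inequivalent gauge-theory phases. We then count the theories. The number of isolated toric singularities of rank $r$ is $\exp[(c_++o(1))r^{1/3}]$ with $c_+=6.635\ldots$, while those with a gauge-theory phase have the smaller constant $c_g=5.855\ldots$. In contrast with rank two, almost all of these theories are therefore non-Lagrangian. Almost none is even reached by a flow from an isolated toric gauge-theoretic parent of the same rank. Our method also shows that the logarithm of the number of convex lattice polygons of area $A$, divided by $A^{1/3}$, converges. This answers a question of Bárány.

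## 1 Introduction

M-theory at a canonical Calabi-Yau threefold (CY$_3$) singularity $\mathbf X$ is expected to define a five-dimensional SCFT $\mathcal T_{\mathbf X}$ [2, 3, 5]. A toric $\mathbf X$ is specified by a convex lattice polygon $P$, and the rank $r$ of the theory is the number of interior lattice points of $P$. Some mass deformations of $\mathcal T_{\mathbf X}$ flow to gauge theories. In [6] such phases were described by a "vertical reduction" of the toric diagram to type IIA string theory.

Saxena [1] applied this method to the ten isolated toric singularities of rank two. Seven of them have a gauge-theory phase, which always comes from a vertical reduction and whose prepotential matches the geometry. All ten descend from two gauge-theoretic parents by renormalization group (RG) flow. Higher rank was left as an open problem.

In this paper we treat all ranks. The first result is a classification.

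**Theorem 1.** *Let $\mathbf X$ be an isolated toric CY$_3$ singularity of rank $r\ge1$.*

*(a) With one exception, every gauge-theory phase comes from a vertical reduction and is a linear quiver*
$$[N_0]-SU(N_1)_{\kappa_1}-\cdots-SU(N_L)_{\kappa_L}-[N_{L+1}],$$
*where $N_0,N_{L+1}\in\{0,1\}$ and, for $1\le s\le L$,*
$$N_s\ge2,\qquad N_{s-1}+N_{s+1}+2|\kappa_s|\le 2N_s-2,\qquad \kappa_s+\tfrac12(N_{s-1}+N_{s+1})\in\mathbb Z. \tag{1.1}$$
*Each solution of (1.1) occurs for exactly one $\mathbf X$. The exception is $SU(2)^3$ with a trifundamental half-hypermultiplet. It is the only phase of the hexagon*
$$\mathsf H=\mathrm{conv}\{(0,0),(2,-1),(2,0),(1,2),(0,2),(-1,1)\}, \tag{1.2}$$
*which has no vertical reduction in any frame.*

*(b) The geometric and field-theory prepotentials agree in every chamber of every phase.*

*(c) Exactly five singularities have more than one gauge-theory phase. Only the rank-two "beetle" of [6] has two inequivalent ones.*

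Our main result is an enumeration. Let $\mathcal N_+(r)$ be the number of isolated toric CY$_3$ singularities of rank $r$, and $\mathcal N_g(r)$ the number of these that have a gauge-theory phase. Let $\mathcal N_-(r)$ count all toric CY$_3$ singularities of rank $r$, isolated or not.

**Theorem 2.** *The three limits $c_\bullet=\lim_{r\to\infty}r^{-1/3}\log\mathcal N_\bullet(r)$ exist. They equal $3M_\bullet^{1/3}$, with $M_\pm$ defined in (4.2) and $M_g$ in (4.9). One has $c_g=5.855\ldots$ and*
$$0<c_+-3\,(9\zeta(3))^{1/3}<2\cdot10^{-4},\qquad 0<c_--3\,(12\zeta(3))^{1/3}<2\cdot10^{-4}. \tag{1.3}$$
*In particular $6.6350<c_+<6.6353$ and $7.3028<c_-<7.3030$. The limits $c_\pm$ are unchanged if polygons are counted by area, or by total number of lattice points, instead of rank.*

The fraction of theories with a gauge-theory phase, which is $7/10$ at rank two, thus decays as $e^{-(c_+-c_g+o(1))r^{1/3}}$, where $c_+-c_g\approx0.78$. The rank-two pattern of RG flows also breaks down.

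**Theorem 3.** *For $1\le r\le3$, every isolated toric singularity descends from an isolated toric singularity of the same rank that has a gauge-theory phase. This fails at $r=4$. For large $r$, it holds for a fraction smaller than $e^{-0.23\,r^{1/3}}$.*

**Comparison with the literature.** Gauge-theory descriptions of toric diagrams of rank one and two appear in [5], and pure $SU(N)_k$ is treated in [6]. Wang [7] has recently constructed isolated singularities for SCFTs of rank two and three, of which 10 and 17 are toric. Lattice polygons of small rank have been enumerated by computer [8].

The reading of linear quivers from five-brane webs, and of monopole tensions from their faces, is due to [4]. Theorem 1(b) is a uniform version of that dictionary. The toric trifundamental is also known [16, 17]. What Theorem 1 adds is that the lists in (a) and (c) are complete at all ranks.

For the number of inequivalent lattice polygons of area $A$, Arnold [9] and Bárány and Pach [10] showed that its logarithm has order $A^{1/3}$. Bárány asked whether the ratio converges, and Liu and Zong asked the same with area replaced by the number of lattice points [11, Remark 2 and Problem 1]. To our knowledge only the order of magnitude was known; see [12] for a recent account.

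We borrow the statistical ensemble of edges from the limit-shape theory of Bárány, Vershik and Sinai [13]. That strongly elongated polygons can outperform round ones was discovered by Bárány and Tokushige [14], in the problem of the smallest lattice $n$-gon. Zeros of $\zeta$ are known to enter subleading terms in counts of convex chains and zonotopes [12, 15]. Here they affect the leading constant, and they cause the strict lower bounds in (1.3).

The theorems are statements about polygons and intersection numbers, and their physical reading assumes the usual geometric-engineering dictionary. We obtain $c_\pm$ as solutions of a variational problem, but not in closed form.

Section 2 fixes conventions. Sections 3, 4 and 5 prove Theorems 1, 2 and 3. Appendix A contains the estimate behind the upper bounds in (1.3).

## 2 5d $\mathcal N=1$ theories and toric CY$_3$ singularities

**Toric diagrams.** Polygons are convex, have vertices in $\mathbb Z^2$, and are identified under affine $GL(2,\mathbb Z)$ transformations. We write $|P|$ for the area. The singularity is isolated when every edge has lattice length one. The flavor rank $f$ is then the number of vertices minus three.

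A crepant resolution is a unimodular triangulation of $P$ induced by heights $\psi(p)$ on its lattice points. Its Kähler class is $J=\sum_p\psi(p)D_p$, and its prepotential is $\mathcal F=-\frac16J^3$. As in [1], we drop terms that are independent of the Coulomb moduli.

**Gauge-theory phases.** Following [3, 5], a gauge-theory phase is a ruling, that is, a contraction of a resolution that maps every compact divisor onto a curve. Such a contraction is toric, so it is a lattice subdivision of $P$. No interior lattice point may be a vertex of this subdivision or lie inside a two-dimensional cell. Diagonals of length one only give masses to hypermultiplets, and we erase them.

For isolated $\mathbf X$, a *gauge-theory phase* is therefore a set $\Gamma$ of non-crossing diagonals of $P$, each of length at least two, which together contain all interior lattice points. A diagonal of length $N$ is a curve of $A_{N-1}$ singularities and carries an $SU(N)$ vector multiplet. A triangulation admits a *vertical reduction* when each of its edges has horizontal extent at most one.

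**Facts from convex geometry.** For a convex body $Q$, put
$$h_Q(v)=\max_{q\in Q}\det(q,v),\qquad Q^*=\{v:h_Q(v)\le1\}.$$
Thus $Q^*$ is the polar body, rotated by a right angle. We use the following results.

* **(F1)** A lattice polygon without interior lattice points either lies between two adjacent parallel lattice lines or is equivalent to $2\Delta=\mathrm{conv}\{(0,0),(2,0),(0,2)\}$ [18].
* **(F2)** If the $r\ge2$ interior lattice points of $P$ are collinear, $P$ lies within lattice distance one of their line. If their hull is two-dimensional, $P$ lies in the polygon obtained by moving each edge of the hull out by one lattice step (Koelman; see [8]).
* **(F3)** If $P$ has $B$ boundary lattice points, then $|P|=r+B/2-1$. For $r\ge1$ one has $B\le2r+7$ [19]. The lattice width of $P$ is at most $\sqrt{8|P|/3}$ [20].
* **(F4)** Summing over the counterclockwise edges of $P$, one has $\sum_eh_P(e)=2|P|$ and Minkowski's inequality $\sum_eh_Q(e)\ge2\sqrt{|P||Q|}$ [21].
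* **(F5)** $Q$ can be translated so that $Q^*$ has centroid $0$, and then $|Q||Q^*|\le\pi^2$ (Blaschke-Santaló) [21].
* **(F6)** $P$ contains a polygon with at most $k$ vertices and area at least $\frac k{2\pi}\sin\frac{2\pi}k\,|P|$ [22]. Its vertices may be taken among those of $P$, because the area of a convex hull is convex in each point.

## 3 Gauge-theory phases at arbitrary rank

### 3.1 The two types of phase

A phase $\Gamma$ cuts $P$ into cells without interior lattice points. A side of a cell belongs to $\Gamma$ exactly when its length exceeds one.

**No cell is $2\Delta$.** By (F1), each cell lies between two adjacent lattice lines, and its long sides lie on those lines. Passing from cell to cell, we see that all diagonals in $\Gamma$ are parallel. Take them to be vertical. Every edge of $P$ then has horizontal extent at most one, and $\Gamma$ consists of the chords on all intermediate vertical lattice lines. This is a vertical reduction.

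**Some cell is $2\Delta$.** All three sides of this cell belong to $\Gamma$. Use coordinates with $x+y+z=2$, in which the cell is $x,y,z\ge0$. By (F1), each neighboring cell contains a lattice point one step beyond the common side. Choose any such points,
$$(a,-1,3-a),\qquad(3-b,b,-1),\qquad(-1,3-c,c).$$

The point $x=y=0$ is a vertex of $P$, so some linear function $\alpha x+\beta y$ is positive on the rest of $P$. This gives $\alpha,\beta>0$, $a\alpha>\beta$ and $(3-c)\beta>\alpha$. Hence
$$a\ge1,\qquad c\le2,\qquad a(3-c)>1,$$
and the same holds after cyclic permutations of $(a,b,c)$. The only solutions are $a=b=c=1$ and $a=b=c=2$, which are mirror images.

The three points were chosen independently, so each choice was in fact unique. A neighboring cell is therefore not $2\Delta$, which would offer two choices. It is a triangle of height one. Its two other sides have length one, so they are edges of $P$. Thus $P$ is the hexagon (1.2).

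### 3.2 Vertical reductions and linear quiver gauge theories

Let $P$ span $0\le x\le n=L+1$ and meet the line $x=s$ in the interval $[B_s,T_s]$, of length $N_s$. The changes of slope along the top and bottom are
$$t_s=2T_s-T_{s-1}-T_{s+1},\qquad b_s=B_{s-1}+B_{s+1}-2B_s .$$
The polygon is convex and isolated exactly when $t_s,b_s\ge1$ and $N_0,N_n\le1$. Set $\kappa_s=\frac12(b_s-t_s)$. Since $t_s+b_s=2N_s-N_{s-1}-N_{s+1}$, these conditions become (1.1).

Conversely, a solution of (1.1) determines $P$ up to shear and translation. Two solutions give equivalent pairs $(P,\Gamma)$ exactly when they are related by reversing the quiver, by changing the sign of all $\kappa_s$, or by both.

Summation by parts gives
$$r+L=\sum_{s=1}^LN_s=\mathcal E+\tfrac L2(N_0+N_n),\qquad \mathcal E=\tfrac12\sum_{s=1}^Ls(n-s)(t_s+b_s). \tag{3.1}$$
Since $\mathcal E\ge\binom{L+2}3$, the quiver has length $L=O(r^{1/3})$.

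**Type IIA reduction and gauge theory description.** The D-term equations of the resolution are solved by $|z_p|^2=Z+\psi(p)-p_xX-p_yr_0\ge0$. At fixed $r_0$, this is the region $Z\ge\max_s(sX+G_s(r_0))$, where
$$G_s(r_0)=\max_y\,[\,yr_0-\psi(s,y)\,].$$
Let $\xi_{s,1}<\dots<\xi_{s,N_s}$ be the successive differences of $\psi$ along column $s$. Then
$$G_s=-\tfrac12[\psi(s,B_s)+\psi(s,T_s)]+\tfrac12(B_s+T_s)r_0+\tfrac12\sum_i|r_0-\xi_{s,i}|.$$
The slice is a resolved $A_L$ singularity, whose $s$-th exceptional curve has volume $2G_s-G_{s-1}-G_{s+1}$. The IIA profile in every chamber is therefore
$$\chi_s(r_0)=\tilde h_s-\kappa_sr_0+\sum_i|r_0-\xi_{s,i}|-\tfrac12\sum_{s'=s\pm1}\sum_j|r_0-\xi_{s',j}|, \tag{3.2}$$
where $\tilde h_s$ depends only on boundary heights.

There are $N_s$ D6-branes on the $s$-th curve, located at $r_0=\xi_{s,i}$. The asymptotic slopes of $\chi_s$ are $-b_s$ and $t_s$. By the rule of [1, 6], the effective Chern-Simons level is minus their average, namely $\kappa_s$. For an $SU(2)$ node, this label records only a discrete theta angle.

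**Chambers.** A triangulation between columns $s$ and $s+1$ is an interleaving of the $\xi_{s,i}$ with the $\xi_{s+1,j}$. Equivalently, it is a choice of signs for the hypermultiplet masses. The choices in different strips are independent, and all of them are realized once the $\tilde h_s$ are large enough that $\chi_s>0$. The field-theory chambers therefore correspond bijectively to the
$$\prod_{s=0}^L\binom{N_s+N_{s+1}}{N_s}$$
resolutions that refine $\Gamma$. This gives the 16 chambers of $SU(3)$ with two flavors found in [1].

**Geometric prepotential.** We claim that
$$\mathcal F=\sum_{s=1}^L\Big[\frac{\tilde h_s}2\sum_i\xi_{s,i}^2-\frac{\kappa_s}6\sum_i\xi_{s,i}^3+\frac16\sum_{i<j}|\xi_{s,i}-\xi_{s,j}|^3\Big]-\frac1{12}\sum_{s=0}^L\sum_{i,j}|\xi_{s,i}-\xi_{s+1,j}|^3. \tag{3.3}$$
The derivative of the right side with respect to $\xi_{s,i}$ is an antiderivative of $\chi_s$, independent of $i$, evaluated at $\xi_{s,i}$. Lowering $\psi$ at the $i$-th interior point $p$ of column $s$ lowers $\xi_{s,i}$ and raises $\xi_{s,i+1}$ by the same amount. The right side thus changes at the rate
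$$\int_{\xi_{s,i}}^{\xi_{s,i+1}}\chi_s\,dr_0 .$$
This is the area of the facet $z_p=0$, which equals $\frac12J^2\cdot D_p$. That is also the rate of change of $-\frac16J^3$, so (3.3) holds.

Write $\xi_{s,i}=m_s-\phi_{s,i}$ with $\sum_i\phi_{s,i}=0$. Then (3.3) is the one-loop prepotential [3] of the quiver, with inverse couplings $h_s=\tilde h_s-\kappa_sm_s$. The scheme of [1, 6] uses $\Theta(x)x^3=\frac12(|x|^3+x^3)$ for hypermultiplets. The additional polynomial only shifts $h_s$ and converts effective levels to bare ones.

### 3.3 The hexagon $\mathsf H$ and $SU(2)^3$ gauge theory

The edges of $\mathsf H$ are $(2,-1)$, $(0,1)$, $(-1,2)$, $(-1,0)$, $(-1,-1)$ and $(1,-1)$. A vertical reduction in some frame requires a nonzero integer covector of absolute value at most one on every edge. The four shorter edges allow only $\pm(1,0)$ and $\pm(0,1)$, and the other two edges exclude these.

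Hence $\mathsf H$ has no vertical reduction. Its phase is unique, since the midpoints of the sides of the cell $2\Delta$ must be the three interior points. The sides give $SU(2)^3$. The cell itself is $\mathbb C^3/(\mathbb Z_2\times\mathbb Z_2)$, which gives the trifundamental [16].

**Geometric prepotential.** Assign height $0$ to the corners of $2\Delta$, height $-\phi_i$ to the midpoints $\mathbf E_i$, and height $h_i$ to the outer vertices $D_i$. In the triangulation that joins the midpoints, the nonzero intersection numbers involving a compact divisor are
$$\mathbf E_i^3=7,\qquad\mathbf E_i^2\mathbf E_j=-1,\qquad\mathbf E_1\mathbf E_2\mathbf E_3=1,\qquad D_i\mathbf E_i^2=-2 .$$
In this chamber the $\phi_i$ obey the triangle inequalities, and expanding the cubes shows that
$$\mathcal F=\sum_i\Big(h_i\phi_i^2+\frac43\phi_i^3\Big)-\frac1{12}\sum_{\pm,\pm}|\phi_1\pm\phi_2\pm\phi_3|^3. \tag{3.4}$$
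This is the field-theory prepotential.

Each of the other three triangulations of $2\Delta$ is reached by flopping a curve of volume $v=\phi_i+\phi_j-\phi_k$. The flop adds $v^3/6$ to $\mathcal F$, exactly as (3.4) requires. This completes the proof of parts (a) and (b) of Theorem 1.

### 3.4 UV dualities

Suppose $P$ has two phases. Both are vertical reductions, so there are independent integer covectors $u_1,u_2$ with $|u_i(e)|\le1$ on every edge. The map $(u_1,u_2)$ sends the edges to distinct nonzero elements of $\{-1,0,1\}^2$ with zero sum. Call $(\pm1,\pm1)$ diagonal and the other four elements axial.

If some image is axial, it has determinant $\pm1$ with any image not parallel to it, so the map is unimodular. Otherwise the images are the four diagonal vectors. The map is then unimodular unless $P$ is the unit square, which has $r=0$.

It remains to list the zero-sum subsets, up to the symmetries of the square. Those with fewer than two diagonal vectors have $r=0$. If there are exactly two, they must be opposite, and $r>0$ requires all four axial vectors. The result is:

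| Diagonal edges | Axial edges | $r$ | Singularity | Phases |
|---|---|---|---|---|
| 2 | 4 | 1 | $E_3$ | $SU(2)$, $N_f=2$ |
| 3 | 2 | 1 | $E_2$ | $SU(2)$, $N_f=1$ |
| 4 | 0 | 1 | $E_1$ | $SU(2)_0$ |
| 4 | 2 | 2 | beetle | $SU(3)_0$, $N_f=2$; and $SU(2)\times SU(2)$ |
| 4 | 4 | 4 | octagon | $[1]-SU(3)_0-SU(3)_0-[1]$ |

Outside the fourth row, the phases are related by symmetries of the polygon. This proves Theorem 1(c).

It follows that $\mathcal N_g(r)$ is exactly the number of solutions of (1.1) with $\sum_{s=1}^L(N_s-1)=r$, up to the two flips, minus one at $r=2$ and plus one at $r=3$. For $r=1,\dots,5$ this gives $4,7,11,17,20$.

## 4 Counting toric singularities at large rank

### 4.1 A gas of edges

Let $n(v)$ be the lattice length of the counterclockwise edge of $P$ with primitive direction $v=(m,y)$, or zero if there is no such edge. Up to translation, polygons correspond to finitely supported functions $n$ whose support spans the plane and which satisfy $\sum n(v)v=0$. The singularity is isolated when $n\le1$.

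The edges thus obey Fermi statistics for $\mathcal N_+$ and Bose statistics for $\mathcal N_-$. We treat both cases together, with
$$g(t)=\pm\log(1\pm e^{-t}),\qquad\nu(t)=-g'(t)=\frac1{e^t\pm1}.$$

Let $\varphi$ be Euler's function. Möbius inversion shows that, for any interval $I$ and $m\ge1$,
$$\Big|\#\{y\in I\cap\mathbb Z:\gcd(m,y)=1\}-\frac{\varphi(m)}m|I|\Big|\le\#\{d:d\mid m\}\le2\sqrt m. \tag{4.1}$$
We therefore take a continuum limit in $y$ only, and define
$$\int F\,d\mu=\sum_{m\ne0}\frac{\varphi(|m|)}{|m|}\int_{\mathbb R}F(m,y)\,dy .$$
Keeping $m$ discrete lets a single functional describe both round and elongated polygons. For a convex body $Q$ with $0$ in its interior, put $\mathcal Z(Q)=\int g(h_Q)\,d\mu$. The constants of Theorem 2 are
$$M_\pm=\sup_Q\ |Q|\min_{z\in\operatorname{int}Q}\mathcal Z(Q-z). \tag{4.2}$$
We drop the subscript from now on.

**A second form of $\mathcal Z$.** Let $\ell(x)$ be the length of the vertical chord of $Q^*$ at abscissa $x$. The set $\{y:h_Q(m,y)\le t\}$ has length $t\,\ell(m/t)$. Writing $g(h)=\int_h^\infty\nu$ and substituting $x=|m|/t$, we get
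$$\mathcal Z(Q)=\int_0^\infty w(x)\,[\ell(x)+\ell(-x)]\,dx,\qquad w(x)=x^{-3}\sum_{m\ge1}m\varphi(m)\,\nu(m/x). \tag{4.3}$$
Since $\sum_{m\le y}m\varphi(m)\sim2y^3/\pi^2$, the positive function $w$ tends to a limit $w_\infty$ at infinity. One has $\pi^2w_\infty=9\zeta(3)$ for fermions and $\pi^2w_\infty=12\zeta(3)$ for bosons.

The function $z\mapsto\mathcal Z(Q-z)$ is smooth and convex, because $h_{Q-z}(v)=h_Q(v)-\det(z,v)$. For $z\in\partial Q$, the set $(Q-z)^*$ contains a half-strip, so (4.3) diverges. By Fatou's lemma, the minimum in (4.2) is attained in the interior. If it is attained at $z=0$, then
$$\int\nu(h_Q(v))\,v\,d\mu=0. \tag{4.4}$$

### 4.2 The value of $M$

**Upper estimate.** Translate $Q$ as in (F5). We claim that $\ell(x)+\ell(-x)$ is nonincreasing for $x\ge0$.

The function $\ell$ is concave on its support $[-a,b]$, and we may assume $a\le b$. On $[-a,a]$ the sum is even and concave, so it is nonincreasing on $[0,a]$. Beyond $a$ only $\ell(x)$ remains. If $\ell$ increased somewhere in $[a,b]$, it would be nondecreasing on $[-a,a]$. Then $\int x\ell\,dx>0$, which contradicts the centroid condition.

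The sum is therefore a positive superposition of indicators of intervals $[0,X]$. By (4.3) and (F5),
$$M\le\pi^2\sup_X\bar w(X),\qquad \bar w(X)=\frac1X\int_0^Xw(x)\,dx.$$
Appendix A shows that $\bar w\le w_\infty+8\cdot10^{-5}$. Hence $3M^{1/3}$ obeys the upper bounds in (1.3).

**Lower estimate.** Let $Q$ be the disc of radius $1/X$ about the origin. By symmetry and convexity, the minimum in (4.2) is at $z=0$. Thus
$$M\ge R(X):=4\pi\int_0^1w(Xu)\sqrt{1-u^2}\,du .$$
For $\operatorname{Re}s>3$, termwise integration gives
$$\hat w(s):=\int_0^\infty w(x)x^{2-s}dx=\epsilon(s)\,\Gamma(s)\zeta(s)\frac{\zeta(s-2)}{\zeta(s-1)}, \tag{4.5}$$
where $\epsilon=1-2^{1-s}$ for fermions and $\epsilon=1$ for bosons. Since $R$ decays exponentially as $X\to0$,
$$\int_1^\infty[\pi^2w_\infty-R(X)]X^{2-s}dX=\frac{\pi^2w_\infty}{s-3}-\pi^{3/2}\hat w(s)\frac{\Gamma(s/2-1)}{\Gamma((s+1)/2)}+\text{entire}.$$

The right side is regular at every real $s>1$. The poles at $s=3$ cancel each other, and the pole of the Gamma function at $s=2$ is cancelled by $1/\zeta(s-1)$.

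It does have a pole at $s=1+\rho$, where $\rho$ is the first zero of $\zeta$ on the critical line. Indeed, none of $\epsilon(1+\rho)$, $\zeta(1+\rho)$ and $\zeta(\rho-1)$ vanishes.

Landau's theorem [23, Lemma 15.1] states that an integral of this form with nonnegative integrand is singular at the real point of its line of convergence. If $R\le\pi^2w_\infty$ everywhere, the integral would thus be analytic for $\operatorname{Re}s>1$, a contradiction. Hence $M>\pi^2w_\infty$, and $3M^{1/3}$ obeys the lower bounds in (1.3).

### 4.3 Upper bound on the number of polygons

We show that the number of classes of polygons with area at most $A$ is at most
$$\exp\big[3(MA)^{1/3}+O(A^{3/10})\big]. \tag{4.6}$$

**Reduction to few shapes.** Choose coordinates in which the horizontal width $W$ of $P$ is its lattice width. By (F3), $W\le2\sqrt A$. Vertical chords have length at most $2A/W$. After a shear, a segment joining a leftmost to a rightmost point has slope in $[0,1)$. The height of $P$ is then at most $W+4A/W$. We may therefore assume that
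$$P\subset[0,2\sqrt A]\times[0,8A].$$

Let $a=|P|$, and apply (F6) with $k=\lceil A^{1/4}\rceil$. It gives a lattice polygon $Q\subset P$ with at most $k$ vertices and $a\le(1+O(A^{-1/2}))|Q|$. There are only $\exp O(A^{1/4}\log A)$ possible pairs $(Q,a)$, so we may fix one.

**The energy.** Put $\lambda=(M/(a|Q|))^{1/3}$. By (4.2), there is a point $z\in\operatorname{int}\lambda Q$ with $\mathcal Z(\lambda Q-z)\le M/(\lambda^2|Q|)$. Define
$$\varepsilon(m,y)=h_{\lambda Q-z}(m,y)+\alpha|m|+|y|/A,\qquad\alpha=A^{-1/5}.$$
Since $\sum n(v)v=0$, the point $z$ drops out of the total energy of $P$. Since $Q\subset P$, (F4) and the size of the box give
$$\sum_vn(v)\varepsilon(v)\le U:=2\lambda a+4A^{3/10}+16 .$$
Each such function $n$ contributes at least $e^{-U}$ to the partition function $\exp\sum_vg(\varepsilon(v))$. Their number is therefore at most $\exp[U+\sum_vg(\varepsilon(v))]$, where the sum runs over primitive vectors.

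**The partition function.** The two vectors with $m=0$ contribute $O(\log A)$. For fixed $m\neq0$, the function $y\mapsto g(\varepsilon(m,y))$ is at most $g(\alpha|m|)$, and its superlevel sets are intervals. Applying (4.1) to these intervals gives
$$\sum_vg(\varepsilon(v))\le\mathcal Z(\lambda Q-z)+4\sum_{m\ge1}\sqrt m\,g(\alpha m)+O(\log A).$$
The middle term is $O(\alpha^{-3/2})=O(A^{3/10})$. Finally,
$$2\lambda a+\frac M{\lambda^2|Q|}=3\Big(\frac{Ma^2}{|Q|}\Big)^{1/3}\le3(MA)^{1/3}+O(1),$$
which proves (4.6).

**From area to rank.** By (F3), a polygon of rank $r$ has area $O(r)$. Those with $W\le r^{1/4}$ have at most $2W+2$ vertices, so there are only $\exp O(r^{1/4}\log r)$ of them.

For the others, the two vertical sides have total length at most $2|P|/W$. Hence $B\le2W+2|P|/W=O(r^{3/4})$, and $|P|=r+O(r^{3/4})$. Thus (4.6) holds with $r$ in place of $A$. It also holds for the total number of lattice points, which exceeds the area.

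### 4.4 Lower bound on the number of polygons

We first show how to close two chains into a polygon of prescribed rank.

**Capping.** Take a convex and a concave lattice chain over $0\le x\le W$, with slopes bounded in absolute value by an integer $S$. Place the concave chain above the other, so that the smaller of the two end gaps equals $10(S+W+2)$.

On the left, add one vertex on $x=-1$, at the middle height of the gap rounded down. On the right, let the gap be the interval $[0,D]$, and add the vertices
$$(W+1,\,S+1),\qquad(W+1,\,D-S-1-q),\qquad(W+2,\,\lfloor D/2\rfloor),$$
where $0\le q\le W+1$. The result is convex. Its six new edges are distinct vectors $(\pm1,y)$ with $|y|>S$, so they are primitive and the two chains can be recovered.

Call the polygon with $q=0$ the *minimal capping* $P_0$. Raising the upper chain by one unit and capping again increases the rank by $W+2$. Increasing $q$ by one decreases the rank by one. So **every rank at least that of $P_0$ is attained**.

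These operations keep $B$ fixed. Replacing the left tip by a vertical unit edge increases $B$ by one at fixed rank. By Pick's formula, every larger area in $\frac12\mathbb Z$ and every larger number of lattice points is attained as well.

**Random chains.** Fix $Q$, translated so that (4.4) holds. Put $\mathcal Z=\mathcal Z(Q)$ and $\mathcal U=\int h_Q\,\nu(h_Q)\,d\mu$. For large $\lambda$, let $V_\lambda$ be the set of primitive vectors with $1\le|m|\le\lambda$ and $2\le|y|\le\lambda^{3/2}$.

Use the energy $\varepsilon(m,y)=h_Q(m,y/\lambda)$. It equals $h_{Q'}$ for a linear image $Q'$ of $Q$ of area $|Q|/\lambda$. Choose the $n(v)$, for $v\in V_\lambda$, independently with Fermi or Bose weights $e^{-n\varepsilon(v)}$.

If $F$ is continuous and decays exponentially on $|m|\ge1$, then (4.1) and dominated convergence give
$$\lambda^{-1}\sum_{V_\lambda}F(m,y/\lambda)\to\int F\,d\mu .$$
The logarithm of the partition function is therefore $\lambda\mathcal Z+o(\lambda)$. The same limit computes the means of $\sum n\varepsilon$, $\sum nm$ and $\sum ny/\lambda$, and shows that their variances are $O(\lambda)$. By (4.4) and Chebyshev's inequality, with probability tending to one,
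$$\sum n\varepsilon=\lambda\mathcal U+o(\lambda),\qquad\sum nm=o(\lambda),\qquad\sum ny=o(\lambda^2). \tag{4.7}$$
Each such configuration has probability $e^{-\lambda(\mathcal Z+\mathcal U)+o(\lambda)}$. There are thus $e^{\lambda(\mathcal Z+\mathcal U)+o(\lambda)}$ of them.

**Closing the chains.** If $m_0=\sum nm$ is nonzero, add the primitive edge $(-m_0,1)$, which is not in $V_\lambda$. Sorted by slope, the edges with $m>0$ and those with $m<0$ now form two chains of the same width $W=O(\lambda)$. Cap them, with $S=\lceil\lambda^{3/2}\rceil$.

By (4.7), both end gaps are $o(\lambda^2)$, so all the added edges have energy $o(\lambda)$. Minkowski's inequality for $P_0$ and $Q'$ gives
$$|P_0|\le(1+o(1))\,\frac{\lambda^3\mathcal U^2}{4|Q|}. \tag{4.8}$$

Given $\delta>0$, choose $\lambda^3=4(1-\delta)|Q|r/\mathcal U^2$. For large $r$, every configuration can then be capped to rank exactly $r$. The resulting polygons are distinct, and they are isolated in the Fermi case.

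They lie in a box of size polynomial in $r$. An affine map is determined by the images of three vertices, so each equivalence class is counted at most $r^{O(1)}$ times. The arithmetic-geometric mean inequality gives $(\mathcal Z+\mathcal U)^3\ge\frac{27}4\mathcal Z\,\mathcal U^2$, and hence
$$\liminf_{r\to\infty}r^{-1/3}\log\mathcal N_\pm(r)\ge3\big((1-\delta)|Q|\mathcal Z\big)^{1/3}.$$

Let $\delta\to0$ and take the supremum over $Q$. Together with (4.6), this proves that the limit exists and equals $3M^{1/3}$. The same argument applies to area and to the number of lattice points.

### 4.5 Singularities with a gauge-theory phase

Define
$$j(\gamma)=-\int_0^1\log\big(e^{\gamma x(1-x)}-1\big)dx,\qquad\sqrt{M_g}=\max_{\gamma>0}\sqrt{2\gamma}\,j(\gamma). \tag{4.9}$$
The maximum is at the unique zero of the decreasing function $j+2\gamma j'$. For $\gamma\le1$, expanding the integrand gives
$$j=2-\log\gamma-\frac\gamma{12}-\frac{\gamma^2}{720},$$
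with error below $10^{-6}$. The maximum is at $\gamma\approx0.812$, so $M_g\approx7.435$ and $3M_g^{1/3}=5.855\ldots$.

**Upper bound.** By Theorem 1 and (3.1), it suffices to count the positive integers $t_s,b_s$ with $\mathcal E\le r+n$, for each $n=O(r^{1/3})$. For $\beta>0$, put $u_s=\beta s(n-s)/2$ and $\gamma=\beta n^2/2$. The count is at most
$$e^{\beta(r+n)}\prod_{s=1}^{n-1}(e^{u_s}-1)^{-2}. \tag{4.10}$$

The function $-\log(e^{\gamma x(1-x)}-1)$ is convex in $x$ and at least $-\gamma/4$. Comparing its value at $s/n$ with its mean on the surrounding interval of length $1/n$ gives
$$-\sum_s\log(e^{u_s}-1)\le nj(\gamma)+\frac\gamma4\le\sqrt{M_g/\beta}+\frac\gamma4 .$$
Take $\beta=M_g^{1/3}r^{-2/3}$, so that $\gamma=O(1)$. We obtain $\log\mathcal N_g(r)\le3(M_gr)^{1/3}+O(\log r)$.

**Lower bound.** Fix the maximizing $\gamma$, write $j=j(\gamma)$, and put $\beta=2\gamma/n^2$. Choose all $t_s,b_s\ge1$ independently, with weights $e^{-u_st_s}$ and $e^{-u_sb_s}$.

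The logarithm of the partition function is $2nj+o(n)$. The variable $\beta\mathcal E$ has variance at most $2n$ and mean $-2n\gamma j'+o(n)=nj+o(n)$. The sum $\sum(t_s+b_s)$ has mean $O(n\log n)$. As in Section 4.4, there are therefore $e^{3nj+o(n)}$ configurations with
$$\mathcal E=(1+o(1))\frac{n^3j}{2\gamma},\qquad\sum_s(t_s+b_s)\le n^{3/2}.$$

Each configuration defines two chains over $[0,n]$ with these changes of slope. Shear each chain so that its total rise lies in $[0,n)$. The slopes are then $O(n^{3/2})$, and the minimal capping has area $\mathcal E+O(n^{5/2})$.

Every capping has distinct edges of the form $(\pm1,y)$, so it is isolated and has a gauge-theory phase. Taking $n^3\sim2(1-\delta)\gamma r/j$ and letting $\delta\to0$ gives the constant $3(2\gamma j^2)^{1/3}=3M_g^{1/3}$. This completes the proof of Theorem 2.

## 5 RG flows at fixed rank

As in [1], a flow at fixed rank removes vertices from the toric diagram while all interior points remain interior. At rank one, the five toric del Pezzo cones descend from $E_3$.

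**Collinear interior points.** Let $r\ge2$, with interior points $(0,1),\dots,(0,r)$. By (F2), $P$ lies in $|x|\le1$. The hull of its two outer columns meets $x=0$ in an interval $[\sigma_-/2,\sigma_+/2]$, where $\sigma_+-\sigma_-=N_0+N_2\le2$.

Each of $(0,0)$ and $(0,r+1)$ is either a vertex of $P$ or lies outside $P$. This forces $1\le\sigma_-\le\sigma_+\le2r+1$. Add both points, and lengthen each outer column to length one while preserving these inequalities. The result is the diagram of $SU(r+1)$ with two flavors, and $P$ descends from it.

If both points already belong to $P$, we get the $3r+1$ one-node solutions of (1.1). If $(0,r+1)$ is missing, then $\sigma_+=2r+1$, and there is one polygon for each value of $N_0+N_2$. The case of a missing $(0,0)$ is the mirror image. The total is $3r+4$, which recovers the ten singularities of [1].

**Rank three.** If the three interior points are not collinear, they form a unimodular triangle. By (F2), $P$ lies in the triangle $x,y,z\ge0$, $x+y+z=4$. It must contain a lattice point with $x\ge3$, one with $y\ge3$ and one with $z\ge3$.

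No two of these can share a side of the triangle, because $P$ would then have an edge of length at least two. So none of them is a corner, and up to reflection they are $(3,1,0)$, $(0,3,1)$ and $(1,0,3)$. The only other possible vertices are the three midpoints of the sides.

This gives four polygons, ranging from $\mathbb C^3/\mathbb Z_7$ with no midpoint to $\mathsf H$ with all three. There are thus $13+4=17$ singularities of rank three, in agreement with [7]. They descend from four parents: $SU(4)_{0,1,2}$ with two flavors, and $\mathsf H$.

**Rank four.** Consider the heptagon with vertices
$$(0,0),\ (1,0),\ (3,1),\ (3,2),\ (2,3),\ (1,3),\ (0,1).$$
Its interior points are $\{1,2\}^2$. Its edge directions are $(1,0)$, $(0,1)$, $(1,-1)$, $(2,1)$ and $(1,2)$, and no nonzero integer covector is bounded by one on all of them. By Theorem 1, it has no gauge-theory phase.

By (F2), any parent of rank four lies in $[0,3]^2$. Each side of this square already contains two vertices of the heptagon, so no strictly larger polygon is isolated.

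**Large rank.** In the diagram of a linear quiver, a vertex $(s,T_s)$ with $t_s\ge2$ cannot be removed. To see this, take the line through the interior point $(s,T_s-1)$ with slope $T_s-T_{s-1}-1$. All remaining lattice points lie on or below it, so that interior point would be lost. The same holds for bottom vertices.

A descendant is therefore specified by marking some of the $t_s,b_s$ that equal one, together with at most 16 choices in the two outer columns. In (4.10), each factor $(e^u-1)^{-1}$ is replaced by
$$\frac1{e^u-1}+e^{-u}=\frac{2-e^{-u}}{e^u-1}\le\frac{(1+u)e^{-u/2}}u\le\frac Cu,\qquad C=\frac2{\sqrt e}.$$
Moreover,
$$\prod_{s=1}^L\Big(\frac C{u_s}\Big)^2=\frac{(2C/\beta)^{2L}}{L!^4}\le e^{4\sqrt{2C/\beta}} .$$

With $\beta=2C^{1/3}r^{-2/3}$, the logarithm of the number of descendants is at most $6(Cr)^{1/3}+O(\log r)$. Since $6C^{1/3}<6.4$ and $c_+>6.635$, Theorem 3 follows.

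## A An estimate for the averaged weight

We prove that $\bar w(X)\le w_\infty+8\cdot10^{-5}$ for all $X>0$. Recall that $w_\infty=1.096\ldots$ for fermions and $w_\infty=1.461\ldots$ for bosons.

**The range $X\le\frac12$.** Put $h=1/X\ge2$. By (4.3),
$$\bar w=h\sum_{m\ge1}\frac{\varphi(m)}m\int_{mh}^\infty t\,\nu(t)\,dt .$$
For fermions, this is at most $\sum_mh(1+mh)e^{-mh}$. Each term decreases for $h\ge2$, and the sum at $h=2$ is below $1.04$. For bosons, the bound is multiplied by $(1-e^{-2})^{-1}$ and stays below $1.21$. In both cases $\bar w<w_\infty$.

**A contour integral for $X\ge\frac12$.** The Mellin transform of $\bar w$ is $\hat w(s)/(s-2)$. Put $s=1-z$ and apply the functional equation to the three zeta functions in (4.5). This gives
$$\bar w(X)=\frac1{2\pi i}\int_{\operatorname{Re}z=-3}K(z)X^{-2-z}dz,$$
where
$$K(z)=\frac{k(z)}{2(2\pi)^z}\,\frac{\cos(\pi z/2)}{\sin^2(\pi z/2)}\,\Xi(z),\qquad\Xi(z)=\frac{\zeta(z)\zeta(z+2)}{\zeta(z+1)}.$$
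Here $k=2^z-1$ for fermions and $k=-1$ for bosons.

Write $z=\sigma+it$, and take $\sigma_0=3$ for fermions and $\sigma_0=\frac32$ for bosons. We move the contour to the union of

* the vertical segment $\sigma=\sigma_0$, $|t|\le10$;
* the horizontal segments $t=\pm10$, $-2\le\sigma\le\sigma_0$;
* the rays $\sigma=-2$, $|t|\ge10$.

No non-real zero of $\zeta$ has $|t|\le14$. So the only poles crossed are $z=-2$, which contributes $w_\infty$, and one more, at $z=2$ for fermions and at $z=0$ for bosons.

**The second pole and the vertical segment.** For fermions, let $\Lambda=(1-2^{-z})\Xi$. The double pole at $z=2$ contributes
$$2(\pi X)^{-4}\,[\Lambda'(2)-\Lambda(2)\log\pi X].$$
Here $\Lambda(2)=1.11\ldots$, and
$$\frac{\Lambda'}{\Lambda}(2)=\frac{\log2}3+\frac{\zeta'}\zeta(2)+\frac{\zeta'}\zeta(4)-\frac{\zeta'}\zeta(3)=-0.23\ldots$$
On $\sigma=3$ we have $|\Lambda|\le\frac78\zeta(3)\zeta(4)\zeta(5)<1.2$, and the modulus of the trigonometric factor has integral $4/\pi$. The pole and the segment together thus contribute at most $(\pi X)^{-5}(1.2-2\pi X\log\pi X)$, which is negative.

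For bosons, the pole at $z=0$ contributes $-1/(6X^2)$. On $\sigma=\frac32$ we have $|\Xi|\le\zeta(\frac32)\zeta(\frac52)\zeta(\frac72)<4$, and the trigonometric factor has modulus at most $2e^{-\pi|t|/2}$. The segment contributes at most $8\pi^{-7/2}X^{-2}<0.15X^{-2}$. The total is again negative.

**The horizontal segments.** Let $z=\sigma+10i$ with $\frac12\le\sigma\le2$. Euler-Maclaurin summation, with Backlund's remainder estimate [24, §6.4], gives
$$\zeta(z)=1+2^{-z}+3^{-z}\Big(\frac12+\frac3{z-1}+\frac z{36}+\theta\Big),\qquad|\theta|\le\frac{|z(z+1)(z+2)(z+3)|}{720\cdot27\,(\sigma+3)}<0.19 .$$
The bracket has modulus below $0.78$, while $\cos(10\log2)>0.79$. Hence $1\le|\zeta(z)|\le2.2$. For $\sigma\ge2$ we have $1/\zeta(2)\le|\zeta|\le\zeta(2)$. Thus $0.6\le|\zeta(\sigma+10i)|\le2.2$ for all $\sigma\ge\frac12$.

For $-2\le\sigma\le\frac12$, the factor $|\zeta(z)/\zeta(1-z)|$ equals one at $\sigma=\frac12$. By Stirling's formula, its logarithmic derivative in $\sigma$ lies in $[-0.52,0]$. On the horizontal segments, therefore,
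$$|\Xi|\le e^{0.78}\,(2.2)^2/0.6<18 .$$
The trigonometric factor is below $3.02\cdot10^{-7}$ there, and $X^{-2-\sigma}\le2^{2+\sigma}$. The two segments contribute at most
$$\frac{18\cdot3.02\cdot10^{-7}}\pi\int_{-2}^\infty2(1+2^\sigma)\pi^{-\sigma}d\sigma<5\cdot10^{-5}.$$

**The rays.** Here $\operatorname{Re}s=3$, so the power of $X$ has modulus one and we can use (4.5) directly. We have $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$, and $|\zeta(1+it)|\le\log t+3$ for $t\ge10$. The rays contribute at most
$$\frac1\pi\int_{10}^\infty\zeta(2)\zeta(3)\,|2+it|\sqrt{\frac{\pi t}{\sinh\pi t}}\,(\log t+3)\,dt .$$
The integrand is below $1.3\cdot10^{-4}$ at $t=10$, and its logarithmic derivative is below $-1.4$ throughout. The rays therefore contribute less than $3\cdot10^{-5}$. Adding the contributions proves the estimate.

## References

[1] V. Saxena, *Rank-two 5d SCFTs from M-theory at isolated toric singularities: a systematic study*, JHEP 04 (2020) 198, arXiv:1911.09574.

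[2] N. Seiberg, *Five dimensional SUSY field theories, non-trivial fixed points and string dynamics*, Phys. Lett. B 388 (1996) 753.

[3] K. Intriligator, D. R. Morrison and N. Seiberg, *Five-dimensional supersymmetric gauge theories and degenerations of Calabi-Yau spaces*, Nucl. Phys. B 497 (1997) 56.

[4] O. Aharony, A. Hanany and B. Kol, *Webs of (p,q) 5-branes, five dimensional field theories and grid diagrams*, JHEP 01 (1998) 002.

[5] D. Xie and S.-T. Yau, *Three dimensional canonical singularity and five dimensional N=1 SCFT*, JHEP 06 (2017) 134, arXiv:1704.00799.

[6] C. Closset, M. Del Zotto and V. Saxena, *Five-dimensional SCFTs and gauge theory phases: an M-theory/type IIA perspective*, SciPost Phys. 6 (2019) 052, arXiv:1812.10451.

[7] Y.-N. Wang, *From 5d Coulomb branch to isolated singularities: rank two and three SCFTs*, arXiv:2612.06085.

[8] W. Castryck, *Moving out the edges of a lattice polygon*, Discrete Comput. Geom. 47 (2012) 496.

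[9] V. I. Arnold, *Statistics of integral convex polygons*, Funct. Anal. Appl. 14 (1980), no. 2.

[10] I. Bárány and J. Pach, *On the number of convex lattice polygons*, Combin. Probab. Comput. 1 (1992) 295.

[11] H. Liu and C. Zong, *On the classification of convex lattice polytopes*, Adv. Geom. 11 (2011) 711, arXiv:1103.0103.

[12] O. Bodini and T. Buffière, *The asymptotic number of zonotopes*, arXiv:2610.39900.

[13] I. Bárány, Discrete Comput. Geom. 13 (1995) 279; A. M. Vershik, Funct. Anal. Appl. 28 (1994) 13; Ya. G. Sinai, Funct. Anal. Appl. 28 (1994) 108.

[14] I. Bárány and N. Tokushige, *The minimum area of convex lattice n-gons*, Combinatorica 24 (2004) 171.

[15] J. Bureaux and N. Enriquez, *On the number of lattice convex chains*, arXiv:1603.09587.

[16] F. Benini, S. Benvenuti and Y. Tachikawa, *Webs of five-branes and N=2 superconformal field theories*, JHEP 09 (2009) 052.

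[17] L. Hollands, C. A. Keller and J. Song, *Towards a 4d/2d correspondence for Sicilian quivers*, JHEP 10 (2011) 100.

[18] S. Rabinowitz, *A census of convex lattice polygons with at most one interior lattice point*, Ars Combin. 28 (1989) 83.

[19] P. R. Scott, *On convex lattice polygons*, Bull. Austral. Math. Soc. 15 (1976) 395.

[20] L. Fejes Tóth and E. Makai Jr., *On the thinnest non-separable lattice of convex plates*, Studia Sci. Math. Hungar. 9 (1974) 191.

[21] R. Schneider, *Convex Bodies: The Brunn-Minkowski Theory*, 2nd ed., Cambridge University Press (2014).

[22] E. Sas, *Über eine Extremumeigenschaft der Ellipsen*, Compositio Math. 6 (1939) 468.

[23] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I*, Cambridge University Press (2007).

[24] H. M. Edwards, *Riemann's Zeta Function*, Academic Press (1974).
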